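\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PW}{\mathbb{P}}
\newcommand{\QW}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\LF}{\mathcal{L}^{\infty}(\Fcal)}
\newcommand{\LG}{\mathcal{L}^{\infty}(\Gcal)}
\newcommand{\cm}[2]{\mathfrak{m}(#1\,|\,#2)}
\newcommand{\snorm}[1]{\|#1\|_{\infty}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\pG}[1]{\textup{($\Gcal$-#1)}}
\newcommand{\pF}[1]{\textup{($\Fcal$-#1)}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
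\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Conditional Chisini Means without Quasilinearity or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A conditional Chisini mean of a bounded random variable $f$ is a $\Gcal$-measurable solution $g$ of the system $T(g\ind_A)=T(f\ind_A)$, $A\in\Gcal$. Doldi and Maggis proved that it exists under sufficient conditions which include the Sure-Thing Principle and pointwise continuity of the functional $T$. We remove both, and give necessary and sufficient conditions for existence when $T$ is strictly monotone. We also show that, if the means exist for every $\Gcal$ and there are infinitely many disjoint non-null events, then pointwise continuity holds automatically. We apply these results to the time consistent updating of Risk Measures.
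\end{abstract}

\section{Introduction}

Chisini \cite{Ch29} regarded a mean as a substitute: it is the constant which can replace the data without changing a prescribed quantity $T$. Suppose that the data form a bounded random variable $f$ on a measurable space $(\Omega,\Fcal)$, and that the available information is a $\sigma$-algebra $\Gcal\subseteq\Fcal$. It is then natural to let the substitute $g$ be $\Gcal$-measurable, and to ask that
\begin{equation}\label{system}
T(g\ind_A)=T(f\ind_A)\qquad\forall A\in\Gcal.
\end{equation}
Following Doldi and Maggis \cite{DM}, we call the solutions conditional Chisini means. For $T=\E_\PW$ they are the versions of the conditional expectation. The same system defines conditional nonlinear expectations in \cite{CHMP}.

\medskip

The main theorem of \cite{DM} solves \eqref{system} under five conditions, recalled in Section \ref{prelim}. The functional has to be strictly monotone, pointwise continuous and quasilinear (this is the Sure-Thing Principle for $\Gcal$-measurable variables), and it has to satisfy a bound and a pasting property at $f$. The proof uses quasilinearity and Debreu's theorem to replace $T$ by a family of signed measures. In fact, once $\Gcal$ contains three disjoint non-null events, the theorem only covers functionals whose restriction to $\Gcal$-measurable variables is an increasing transform of an additive one. Berton, Doldi and Maggis \cite[Theorem 4]{BDM} later showed that, for a strictly monotone and pointwise continuous $T$, the Sure-Thing Principle is equivalent to solvability for \emph{all} $\Gcal$ and $f$. Two questions remain. When exactly is \eqref{system} solvable for a given $\Gcal$ and a given $f$? And does continuity need to be assumed?

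We answer both for strictly monotone functionals. Theorem \ref{thm:hahn} characterizes solvability by a bound and a Hahn-type property, with no quasilinearity and no continuity, and gives a formula for the solution. For norm continuous $T$, Theorem \ref{thm:pasting} turns this into a test which involves only ordinary Chisini means: replacing $f$ by its mean on each cell of a partition must preserve $T$ in the limit of fine partitions. The theorem of \cite{DM} is a special case in which $T$ is preserved exactly. Theorem \ref{thm:all} deals with all $\Gcal$ at once. It shows that the pointwise continuity assumed in \cite{BDM} is a consequence of solvability, unless there are only finitely many disjoint non-null events, and it settles that case too when there are at least three.

\medskip

System \eqref{system} is a nonlinear Radon--Nikodym problem. Criteria based on exhaustion or on Hahn-type decompositions are known for finitely additive integrals \cite{May} and for Choquet integrals \cite{Graf,OL}, whereas here $T$ has no integral form. Our Hahn-type property is modelled on an intermediate step of \cite[Section 5.2]{DM}, where it is derived from the additive representation.

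Theorem \ref{thm:all} has two kinds of ancestors. For linear functionals, the failure of conditioning on countable partitions in the absence of countable additivity goes back to Schervish, Seidenfeld and Kadane \cite{SSK} and to Hill and Lane \cite{HL}; Lemma \ref{lem:sigma} is an argument of that type. For means of finitely many variables, automatic continuity was discovered by Burai, Kiss and Szokol \cite{BKS}. It was extended to the Nagumo--de Finetti--Kolmogorov Theorem in \cite{KS} and to non-symmetric bisymmetric means in \cite{KO}. Our means are state dependent, so they need be neither symmetric nor bisymmetric, but Lemma \ref{lem:finite} shares with \cite{BKS} the idea of exploiting the separability of the real line. Continuity in infinitely many variables requires a further argument, which conditions on $\sigma$-algebras that are not generated by partitions.

\section{Notations and preliminaries}\label{prelim}

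We write $\LG$ for the space of bounded $\Gcal$-measurable real functions on $\Omega$, with the pointwise order and the norm $\snorm{\cdot}$. Real numbers are identified with constant functions, and $A^c=\Omega\setminus A$. Throughout, $T:\LF\to\R$ satisfies $T(0)=0$. No probability is given in advance.

As in \cite{DM}, the null events of $T$ in $\Gcal$ are the elements of
\[
\Ncal_\Gcal=\{N\in\Gcal\mid T(g_1+g_2\ind_N)=T(g_1)\ \ \forall g_1,g_2\in\LG\}.
\]
When $\Gcal$ is fixed, ``event'' means an element of $\Gcal$ and ``null'' refers to $\Ncal_\Gcal$. Sub-events and finite unions of null events are null, but countable unions need not be. We therefore set
\[
g_1\lesssim g_2\quad\Longleftrightarrow\quad\{g_1>g_2+\varepsilon\}\in\Ncal_\Gcal\ \ \forall\varepsilon>0,
\]
and write $g_1\approx g_2$ if $g_1\lesssim g_2\lesssim g_1$. The preorder $\lesssim$ is compatible with finite maxima and minima and with multiplication by indicators of events. If $\Ncal_\Gcal$ is closed under countable unions, $g_1\lesssim g_2$ just means that $g_1\le g_2$ outside a null event.

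\begin{definition}
We consider the following properties of the restriction of $T$ to $\LG$. The first three are those of \cite{DM}.
\begin{description}
\item[\pG{Mo}] The map $x\mapsto T(x\ind_A+g\ind_{A^c})$ is strictly increasing on $\R$ for every non-null event $A$ and every $g\in\LG$.
\item[\pG{QL}] For $A\in\Gcal$ and $g_1,g_2\in\LG$, the validity of the inequality $T(g_1\ind_A+g\ind_{A^c})\le T(g_2\ind_A+g\ind_{A^c})$ does not depend on $g\in\LG$.
\item[\pG{PC}] $T(g_n)\to T(g)$ whenever $(g_n)$ is norm bounded in $\LG$ and $g_n\to g$ pointwise.
\item[\pG{NC}] $T$ is norm continuous on $\LG$.
\item[\pG{EM}] $T$ is essentially monotone: $g_1\lesssim g_2$ implies $T(g_1)\le T(g_2)$.
\end{description}
For a fixed $f\in\LF$ we consider three more.
\begin{description}
\item[\pG{B}] There is $K\ge0$ with $T(-K\ind_A)\le T(f\ind_A)\le T(K\ind_A)$ for all $A\in\Gcal$.
\item[\pG{PS}] $T(f\ind_{A_1\cup A_2})=T(x_1\ind_{A_1}+x_2\ind_{A_2})$ whenever $A_1,A_2$ are disjoint events and $x_1,x_2\in\R$ satisfy $T(f\ind_{A_i})=T(x_i\ind_{A_i})$.
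\item[\pG{H}] Let $A\in\Gcal$ and $g\in\LG$. If $T(f\ind_A)>T(g\ind_A)$, there are $\varepsilon>0$ and a non-null event $B\subseteq A$ such that
\[
T(f\ind_C)\ge T((g+\varepsilon)\ind_C)\quad\text{for all events }C\subseteq B.
\]
If $T(f\ind_A)<T(g\ind_A)$, the same holds with $\le$ in place of $\ge$ and $g-\varepsilon$ in place of $g+\varepsilon$.
\end{description}
\end{definition}

The theorem of \cite{DM} assumes \pG{Mo}, \pG{QL}, \pG{PC}, \pG{PS}, and \pG{B} with $K=\snorm f$. Under \pG{Mo} we have
\[
\pG{PC}\ \Longrightarrow\ \pG{NC}\ \Longrightarrow\ \pG{EM}
\]
by Lemma \ref{lem:mono}. If the null events are closed under countable unions, for instance if they are those of a probability, \pG{EM} is ordinary monotonicity.

\begin{definition}
An \emph{essential partition} of an event $A$ is an at most countable family $\pi$ of disjoint non-null sub-events of $A$ such that every non-null sub-event of $A$ has non-null intersection with some member of $\pi$. We denote the set of these families by $\Pcal(A)$, and the set of the finite ones by $\Pfin(A)$. We say that $\pi'$ refines $\pi$ if each member of $\pi'$ is contained in a member of $\pi$.
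\end{definition}

Both sets are directed by refinement: the non-null intersections of the members of two essential partitions form another one. If $\pi\in\Pcal(A)$, then $A\setminus\bigcup\pi$ is null. For finite $\pi$, or when $\Ncal_\Gcal$ is closed under countable unions, this is equivalent to the last requirement in the definition.

\begin{definition}
Assume \pG{Mo}, \pG{NC}, and \pG{B} at $f$. For a non-null event $B$, the intermediate value theorem gives a unique $m_B(f)\in[-K,K]$ with $T(m_B(f)\ind_B)=T(f\ind_B)$. This is the ordinary Chisini mean of $f$ on $B$. For an essential partition $\pi$ put
\[
f_\pi=\sum_{B\in\pi}m_B(f)\ind_B .
\]
We say that $T$ is \emph{asymptotically pasting} at $f$ if
\begin{description}
\item[\pG{AP}] $\displaystyle\lim_{\pi\in\Pcal(A)}T(f_\pi)=T(f\ind_A)$ for every $A\in\Gcal$,
\end{description}
where the limit is taken along refinements.
\end{definition}

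The reflected functional $f\mapsto-T(-f)$ has the same null events as $T$ and inherits the properties above (at $-f$, where relevant). This is what we mean by ``symmetry'' in the proofs.

\section{Statement of the main results}\label{main}

\begin{definition}
The conditional Chisini mean $\cm f\Gcal$ is the set of all $g\in\LG$ which solve \eqref{system}. We call $T$ \emph{conditionable} if $\cm f\Gcal\neq\emptyset$ for every $f\in\LF$ and every $\sigma$-algebra $\Gcal\subseteq\Fcal$.
\end{definition}

Our first result assumes only monotonicity properties of $T$.

\begin{theorem}\label{thm:hahn}
Let $T$ satisfy \pG{Mo} and \pG{EM}, and let $f\in\LF$. Then $\cm f\Gcal\ne\emptyset$ if and only if \pG{B} and \pG{H} hold at $f$.

In that case $\cm f\Gcal$ is a single $\approx$-class. It is the class of the $\lesssim$-least upper bound of the functions $x\ind_B-K\ind_{B^c}$, where $|x|\le K$, $B\in\Gcal$, and $T(x\ind_C)\le T(f\ind_C)$ for all events $C\subseteq B$.
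\end{theorem}

\begin{theorem}\label{thm:pasting}
Let $T$ satisfy \pG{Mo} and \pG{NC}, and let $f\in\LF$. Then $\cm f\Gcal\ne\emptyset$ if and only if \pG{B} and \pG{AP} hold at $f$.

In that case, given $\hg\in\cm f\Gcal$ and $\varepsilon>0$, we have $|f_\pi-\hg|\le\varepsilon$ outside a null event for all sufficiently fine $\pi\in\Pcal(\Omega)$.

If $T$ satisfies \pG{PC}, the equivalence also holds with $\Pfin(A)$ in place of $\Pcal(A)$ in \pG{AP}, and any two solutions agree outside a null event.
\end{theorem}

The next corollary contains \cite[Theorem 3.2]{DM}.

\begin{corollary}\label{cor:DM}
Assume \pG{Mo}, \pG{PC}, and \pG{B} at $f$. Suppose that, for all disjoint events $A_1,\dots,A_n$ and all $x_1,\dots,x_n\in\R$,
\begin{equation}\label{exact}
T(f\ind_{A_i})=T(x_i\ind_{A_i})\ \ \forall i\quad\Longrightarrow\quad T\big(f\ind_{\bigcup_iA_i}\big)=T\Big(\sum_ix_i\ind_{A_i}\Big).
\end{equation}
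Then $\cm f\Gcal\neq\emptyset$. Condition \eqref{exact} holds in particular under \pG{QL} and \pG{PS}.
\end{corollary}

\begin{remark}
The following examples explain the form of these statements.
\begin{enumerate}[(a)]
\item \emph{None of \pG{QL}, \pG{PC}, \pG{PS} is necessary.} Let $\PW$ be atomless on $\Gcal$ and $T(f)=\E_\PW[f]+\esssup\E_\PW[f|\Gcal]$. Then \pG{Mo} and \pG{NC} hold, and $\E_\PW[f|\Gcal]$ solves \eqref{system} for every $f$. Clearly \pG{PC} fails. Take events $A'\subseteq A$ of probabilities $\frac14$ and $\frac12$. Then $T(\ind_{A'})=T(\frac56\ind_A)$, but equality is lost when $2\ind_{A^c}$ is added to both arguments. So \pG{QL} fails, and \pG{PS} fails at $\ind_{A'}+2\ind_{A^c}$.

\item \emph{Without \pG{PC}, finite partitions do not suffice.} Let $\Omega=\N\times\{0,1\}$, $\Fcal=2^\Omega$, and let $\Gcal$ be generated by the first coordinate. Put $T(f)=\sum_n2^{-n}f(n,0)+\lim_{\mathcal U}f(n,1)$, with $\mathcal U$ a free ultrafilter. Then \pG{Mo}, \pG{NC}, \pG{QL}, \pG{B} and \eqref{exact} all hold. For $f=\ind_{\N\times\{1\}}$, the equations on the atoms of $\Gcal$ force $g=0$, whereas $T(f)=1$.

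\item \emph{Solving every finite subsystem does not suffice, even under \pG{PC}.} Let $\Omega=[0,1]\times\{0,1\}$ with the uniform probability, and let $\Gcal$ be generated by the first coordinate. Put $T(f)=\E_\PW[f]+(\E_\PW[f^3])^3$ and $f=2\ind_{[0,1]\times\{1\}}$. Finitely many of the equations \eqref{system} are solved by a $g$ which equals $0$ on one half and $2$ on the other half of each atom of the algebra generated by the events involved. However, $m_B(f)\to1$ as $\PW(B)\to0$. Hence $\lim_\pi T(f_\pi)=T(1)=2$, while $T(f)=65$, and $\cm f\Gcal=\emptyset$.
\end{enumerate}
\end{remark}

We now let $\Gcal$ vary, and ``null'' refers to $\Ncal_\Fcal$. If $T$ satisfies \pF{Mo}, $\Omega$ is non-null and every $f$ has an ordinary Chisini mean $m_\Omega(f)$, then $T$ is a strictly increasing transform of $m_\Omega$. The two functionals have the same conditional means, so we may normalize $T(x)=x$ for $x\in\R$.

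\begin{theorem}\label{thm:all}
Let $T$ be nondecreasing on $\LF$, satisfy \pF{Mo}, and have $T(x)=x$ for all $x\in\R$. Suppose that $\Fcal$ contains three disjoint non-null events.
\begin{enumerate}[(i)]
\item If $\Fcal$ contains infinitely many disjoint non-null events, then $T$ is conditionable if and only if it satisfies \pF{QL} and \pF{PC}.
\item Otherwise, $T$ is conditionable if and only if it satisfies \pF{QL} and \pF{NC}.
\end{enumerate}
\end{theorem}

By \cite[Theorems 6 and 7]{BDM}, which build on \cite{WZ}, the conditions in (i) imply that $T$ orders random variables like $f\mapsto\int u(\omega,f(\omega))\,d\PW(\omega)$, with $\PW$ a countably additive probability and $u(\omega,\cdot)$ continuous and strictly increasing. Thus strict monotonicity and conditionability alone lead to continuous state-dependent expected utility.

\begin{remark}
The hypotheses and the dichotomy in Theorem \ref{thm:all} are needed.
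\begin{enumerate}[(a)]
\item On a two-point space every strictly increasing $T:\R^2\to\R$ with $T(x,x)=x$ is conditionable. A discontinuous one is $T(x,y)=y+\theta(x-y)$, where $\theta=\frac23$ if $x>|y|$ and $\theta=\frac13$ otherwise.
\item The average of the limits along three distinct free ultrafilters on $\N$ falls under (ii) and is conditionable. It does not satisfy \pF{PC}.
\item Conditioning on finite and countable partitions is not enough. On $[0,1]$ let $V(f)=\int_0^1\big(f(\omega)+\ind_{\{f(\omega)>\omega\}}\big)\,d\omega$, and let $T$ be its normalization. The map $x\mapsto V(x\ind_A)$ is continuous for every $A$, so \eqref{system} can be solved cell by cell on a countable partition. Yet $T$ is not norm continuous at $f(\omega)=\omega$.
\item Strict monotonicity cannot be weakened to monotonicity. On an atomless probability space $T=\esssup$ is conditionable, through the conditional essential supremum, and satisfies neither \pF{QL} nor \pF{PC}. We do not classify the functionals which are only weakly monotone.
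\end{enumerate}
\end{remark}

\section{Updating of Risk Measures}\label{RM}

Fix a probability $\PW$ on $\Fcal$. In this section a Risk Measure is a nonincreasing map $\rho_0:L^\infty(\Omega,\Fcal,\PW)\to\R$ with $\rho_0(0)=0$ and $\rho_0(X+c)=\rho_0(X)-c$ for $c\in\R$. It is \emph{strictly monotone on $\Gcal$} if $\rho_0(X)>\rho_0(Y)$ whenever $X\le Y$ are $\Gcal$-measurable and $\PW(X<Y)>0$.

\begin{definition}
A \emph{$\Gcal$-update} of $\rho_0$ is a nonincreasing map
\[
\rho_\Gcal:L^\infty(\Omega,\Fcal,\PW)\to L^\infty(\Omega,\Gcal,\PW)
\]
such that $\rho_\Gcal(0)=0$, $\rho_\Gcal(X+Y)=\rho_\Gcal(X)-Y$ for $\Gcal$-measurable $Y$, and $\rho_0(X)=\rho_0(-\rho_\Gcal(X))$ for all $X$.
\end{definition}

The scalarization $\rho_0=\E_\PW[\rho_\Gcal(\cdot)]$ characterized in \cite[Section 4]{DM} is the case in which $\rho_0(Y)=\E_\PW[-Y]$ for $\Gcal$-measurable $Y$. We need no such linearity. Put $T(f)=\rho_0(-[f]_\PW)$.

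\begin{theorem}\label{thm:RM}
Let $\rho_0$ be a Risk Measure.
\begin{enumerate}[(i)]
\item Suppose that $\rho_0$ is strictly monotone on $\Gcal$. It has a $\Gcal$-update if and only if $T$ satisfies \pG{AP} at every $f\in\LF$. The update is then unique, and it is conditionally convex if $\rho_0$ is convex.
\item Suppose that $\rho_0$ is strictly monotone on $\Fcal$, and that $\Fcal$ contains three disjoint events of positive probability. Then $\rho_0$ has a $\Gcal$-update for every $\Gcal\subseteq\Fcal$ if and only if
\[
\rho_0(X)=\tfrac1\gamma\log\E_\QW[e^{-\gamma X}]
\]
for some probability $\QW\sim\PW$ and some $\gamma\in\R$, where $\gamma=0$ stands for $\E_\QW[-X]$.
\end{enumerate}
\end{theorem}

Entropic Risk Measures were singled out by Kupper and Schachermayer \cite{KuS} under law invariance. Cohen \cite{Co} classified the coherent Risk Measures with the Fatou property which are time consistent for all filtrations, and asked about the convex case. Item (ii) treats the strictly monotone ones, with no law invariance, convexity or Fatou property.

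\section{Proofs of Section \ref{main}}

In Sections \ref{sec:complete}--\ref{sec:pasting} the $\sigma$-algebra $\Gcal$ and the function $f$ are fixed, $T$ satisfies \pG{Mo} and \pG{EM}, and
\[
\nu(A)=T(f\ind_A),\qquad A\in\Gcal.
\]
Note that \pG{B} forces $\nu$ to vanish on null events.

\subsection{A completeness result}\label{sec:complete}

With no reference probability, essential suprema have to be constructed. Strict monotonicity is enough for this. The lemma is a functional counterpart of the fact that a quotient of a $\sigma$-algebra which satisfies the countable chain condition is complete \cite{ST}.

\begin{lemma}\label{lem:complete}
Every nonempty norm bounded family $\mathcal H\subseteq\LG$ has a least upper bound and a greatest lower bound for $\lesssim$. Every family of non-null events with pairwise null intersections is at most countable.
\end{lemma}

\begin{proof}
First let $\mathcal H=\{h_1,h_2,\dots\}$, and let $\mathcal U$ be the set of its upper bounds in $\LG$. Choose $u_k\in\mathcal U$ with $T(u_k)\to\inf_{\mathcal U}T$, and define pointwise
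\[
s=\sup_n\,(h_n\wedge u_1\wedge\dots\wedge u_n)\in\LG .
\]
Then $h_n\lesssim s$ for every $n$, and $s\le u_k\vee h_1\vee\dots\vee h_k\lesssim u_k$ for every $k$. So $s\in\mathcal U$ and $s$ minimizes $T$ on $\mathcal U$. If $u\in\mathcal U$, then $s\wedge u\in\mathcal U$, hence $T(s\wedge u)\ge T(s)$. Lemma \ref{lem:mono}(iv) gives $s\approx s\wedge u\lesssim u$. Thus $s$ is a least upper bound.

In general, let $s_{\mathcal C}$ be a least upper bound of a nonempty countable subfamily $\mathcal C\subseteq\mathcal H$. The numbers $T(s_{\mathcal C})$ are bounded and increase with $\mathcal C$. Taking a countable union, we find $\mathcal C_0$ at which their supremum is attained. For $h\in\mathcal H$, Lemma \ref{lem:mono}(iv) gives $s_{\mathcal C_0\cup\{h\}}\approx s_{\mathcal C_0}$, so $h\lesssim s_{\mathcal C_0}$. Hence $s_{\mathcal C_0}$ is a least upper bound of $\mathcal H$. For lower bounds, consider $-\mathcal H$.

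Finally let $\mathcal H$ consist of the indicators of non-null events with pairwise null intersections. If $\ind_A\in\mathcal H\setminus\mathcal C_0$, then $\ind_{A^c}$ is an upper bound of $\mathcal C_0$. Hence $\ind_A\lesssim s_{\mathcal C_0}\lesssim\ind_{A^c}$ and $A$ is null, a contradiction. So $\mathcal H=\mathcal C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hahn}}

\emph{Uniqueness.} Let $g_1,g_2\in\cm f\Gcal$. If $g_2\lesssim g_1$ fails, Lemma \ref{lem:mono}(iii) gives a non-null $B$ and numbers with $g_1\le x<y\le g_2$ on $B$. Then $\nu(B)\le T(x\ind_B)<T(y\ind_B)\le\nu(B)$, which is absurd. Hence $g_1\approx g_2$. Conversely, by \pG{EM}, a function equivalent to a solution is a solution.

\medskip\noindent
\emph{Necessity.} Let $\hg\in\cm f\Gcal$. Then \pG{B} holds with $K=\snorm{\hg}$. If $T(\hg\ind_A)>T(g\ind_A)$, then $\hg\ind_A\lesssim g\ind_A$ fails by \pG{EM}. So $B=A\cap\{\hg>g+\varepsilon\}$ is non-null for some $\varepsilon>0$, and $\nu(C)=T(\hg\ind_C)\ge T((g+\varepsilon)\ind_C)$ for all events $C\subseteq B$. The other half of \pG{H} is symmetric.

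\medskip\noindent
\emph{Sufficiency.} Call $(x,B)\in[-K,K]\times\Gcal$ a \emph{lower pair} if $T(x\ind_C)\le\nu(C)$ for all events $C\subseteq B$, and an \emph{upper pair} if the reverse inequalities hold. By \pG{B}, $(-K,\Omega)$ is a lower pair and $(K,\Omega)$ is an upper pair. Using Lemma \ref{lem:complete}, let
\begin{align*}
g_*&\ \text{ be a least upper bound of }\ \{x\ind_B-K\ind_{B^c}\mid (x,B)\text{ lower}\},\\
g^*&\ \text{ be a greatest lower bound of }\ \{y\ind_D+K\ind_{D^c}\mid (y,D)\text{ upper}\}.
\end{align*}
After truncation we may assume $|g_*|,|g^*|\le K$. If $(x,B)$ is lower, $(y,D)$ is upper and $B\cap D$ is non-null, then $x\le y$ by \pG{Mo}. So every function of the first family is $\lesssim$ every function of the second, and $g_*\lesssim g^*$.

Suppose that $\nu(A)>T(g_*\ind_A)$ for some event $A$, and take $\varepsilon$ and $B$ from \pG{H}. Shrinking $B$, we may assume that $g_*$ oscillates by at most $\varepsilon/2$ on the non-null event $B$. With $x=\inf_Bg_*+\varepsilon$ we have
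\begin{equation}\label{squeeze}
g_*+\varepsilon/2\le x\le g_*+\varepsilon\quad\text{on }B.
\end{equation}
Hence $T(x\ind_C)\le\nu(C)$ for all events $C\subseteq B$. Moreover $x>-K$, and $x\le K$ because $T(x\ind_B)\le\nu(B)\le T(K\ind_B)$. So $(x,B)$ is a lower pair and $x\ind_B\lesssim g_*\ind_B$, contradicting \eqref{squeeze}.

Thus $\nu(A)\le T(g_*\ind_A)$ for every $A$, and by symmetry $T(g^*\ind_A)\le\nu(A)$. Since $T(g_*\ind_A)\le T(g^*\ind_A)$, all three numbers are equal, and $g_*\in\cm f\Gcal$. \qed

\subsection{Proofs of Theorem \ref{thm:pasting} and Corollary \ref{cor:DM}}\label{sec:pasting}

\begin{proof}[Proof of Theorem \ref{thm:pasting}]
Let $\hg\in\cm f\Gcal$, so that \pG{B} holds. Given $A\in\Gcal$ and $\varepsilon>0$, take $\pi_0\in\Pfin(A)$ on whose members $\hg$ oscillates by at most $\varepsilon$. For every non-null $B$, monotonicity gives $\inf_B\hg\le m_B(f)\le\sup_B\hg$. So if $\pi\in\Pcal(A)$ refines $\pi_0$, then $|f_\pi-\hg\ind_A|\le\varepsilon\ind_A$ outside the null event $A\setminus\bigcup\pi$. By \pG{NC} this proves \pG{AP}, along $\Pcal(A)$ and along $\Pfin(A)$. It also proves the approximation statement.

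Conversely, assume \pG{B} and \pG{AP}. If $N$ is null, $\Pcal(A)$ is a cofinal subset of $\Pcal(A\cup N)$, because $\pi$ is refined by $\{B\cap A\mid B\in\pi\}$. Hence $\nu(A\cup N)=\nu(A)$. It follows that $m_B(f)$ does not change when $B$ is modified by a null event.

By Theorem \ref{thm:hahn} and symmetry, it is enough to prove the first half of \pG{H}. Suppose that it fails for $A$ and $g$, with $\nu(A)>T(g\ind_A)$. By \pG{NC} there are $\varepsilon>0$ and a simple $s\in\LG$ with
\[
s\ge g+\varepsilon\qquad\text{and}\qquad T(s\ind_A)<\nu(A).
\]
Fix $\pi_0\in\Pcal(A)$. Let $\mathcal D$ be the family of non-null events $C$ which lie in a member of $\pi_0$ and in a level set of $s$, and satisfy $m_C(f)\le s$ on $C$.

Every non-null sub-event of $A$ contains a member of $\mathcal D$. Indeed, it contains a non-null $B$ lying in a member of $\pi_0$ and in a level set of $s$. Since \pG{H} fails, some event $C\subseteq B$ has $\nu(C)<T((g+\varepsilon)\ind_C)\le T(s\ind_C)$. Such a $C$ is non-null, and so it belongs to $\mathcal D$.

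Take a maximal subfamily of $\mathcal D$ with pairwise null intersections. By Lemma \ref{lem:complete} it can be listed as $C_1,C_2,\dots$. Removing from $C_n$ the null event $C_n\cap\bigcup_{k<n}C_k$, we make its members disjoint without leaving $\mathcal D$. By maximality and the previous paragraph, $\pi=\{C_1,C_2,\dots\}$ belongs to $\Pcal(A)$. It refines $\pi_0$, and $f_\pi\le s\ind_A$ outside a null event. Therefore
\begin{equation}\label{gap}
T(f_\pi)\le T(s\ind_A)<\nu(A).
\end{equation}
As $\pi_0$ was arbitrary, this contradicts \pG{AP}.

Now assume \pG{PC}, and only the version of \pG{AP} along $\Pfin(A)$. Invariance under null events follows as before. Take $\pi_0$ finite and construct $\pi$ as above. Let $\pi_n\in\Pfin(A)$ consist of $C_1,\dots,C_n$ and of the non-null events among $B\setminus(C_1\cup\dots\cup C_n)$, $B\in\pi_0$; if $\pi$ is finite, let $\pi_n=\pi$. Then $\pi_n$ refines $\pi_0$, and $f_{\pi_n}\to f_\pi$ boundedly and pointwise outside the null event $A\setminus\bigcup\pi$. So $T(f_{\pi_n})\to T(f_\pi)$, and \eqref{gap} again gives a contradiction. The last assertion follows from Theorem \ref{thm:hahn} and Lemma \ref{lem:mono}(i).
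\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DM}]
Let $\pi\in\Pfin(A)$. Apply \eqref{exact} to the members of $\pi$ and to the null event $A\setminus\bigcup\pi$, with the value $0$ on the latter. We get $T(f_\pi)=\nu(A)$, so Theorem \ref{thm:pasting} applies.

Under \pG{QL} and \pG{PS}, condition \eqref{exact} follows by induction on $n$. Let $U=\bigcup_{i<n}A_i$ and choose $x\in\R$ with $T(x\ind_U)=\nu(U)$. By the induction hypothesis, $T(x\ind_U)=T(\sum_{i<n}x_i\ind_{A_i})$. Then \pG{PS} and \pG{QL} give, in this order,
\[
\nu(U\cup A_n)=T(x\ind_U+x_n\ind_{A_n})=T\Big(\sum_{i\le n}x_i\ind_{A_i}\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

From now on ``null'' refers to $\Ncal_\Fcal$.

The conditions are sufficient. Let $\Gcal\subseteq\Fcal$. By \pF{Mo} we have $\Ncal_\Gcal=\Gcal\cap\Ncal_\Fcal$, so \pG{Mo} holds. Monotonicity gives \pG{B}. Replacing $f$ by $x_i$ on one $A_i$ at a time, we obtain \eqref{exact} from \pF{QL}. In case (i) we conclude by Corollary \ref{cor:DM}. In case (ii) we have $\Pcal(A)=\Pfin(A)$, so \eqref{exact} implies \pG{AP} and Theorem \ref{thm:pasting} applies.

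\medskip

\textbf{For the rest of this section, $T$ is conditionable and satisfies the hypotheses of Theorem \ref{thm:all}.} If $A$ is non-null, a solution of \eqref{system} for $\Gcal=\sigma(A)$ is constant on $A$. So there is a unique $m_A(f)\in\R$ with $T(m_A(f)\ind_A)=T(f\ind_A)$, and it is nondecreasing in $f$. The first lemma is the argument of \cite[Section 5.1]{BDM}.

\begin{lemma}\label{lem:QL}
$T$ satisfies \pF{QL}. For non-null $A$ and any $h\in\LF$,
\[
T(f_1\ind_A+h\ind_{A^c})\le T(f_2\ind_A+h\ind_{A^c})\iff m_A(f_1)\le m_A(f_2).
\]
\end{lemma}

\begin{proof}
If $A$ or $A^c$ is null, the claims are immediate. Otherwise, conditioning on $\sigma(A)$ gives $T(f_i\ind_A+h\ind_{A^c})=T(m_A(f_i)\ind_A+m_{A^c}(h)\ind_{A^c})$, and we apply \pF{Mo}.
\end{proof}

\subsubsection{Continuity in finitely many variables}

\begin{lemma}\label{lem:finite}
Let $A_1,\dots,A_n$ be a partition of $\Omega$ into $n\ge3$ non-null events. Then $t(x_1,\dots,x_n)=T(\sum_ix_i\ind_{A_i})$ is continuous on $\R^n$.
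\end{lemma}

\begin{proof}
Let $n=3$ until Step 5. For $i\ne j$ put
\[
M_{ij}(x,y)=m_{A_i\cup A_j}(x\ind_{A_i}+y\ind_{A_j})=M_{ji}(y,x).
\]
The functions $t$ and $M_{ij}$ are strictly increasing in each variable and reduce to the identity on the diagonal. By Lemma \ref{lem:QL}, when the third coordinate is fixed, $t$ orders the pairs $(x_i,x_j)$ as $M_{ij}$ does.

\medskip\noindent
\emph{Step 1: comparing increments.} For $a\le b$, $c\le d$ and $i\neq j$ write
\[
[a,b]_i\preceq[c,d]_j\quad\Longleftrightarrow\quad M_{ij}(b,c)\le M_{ij}(a,d).
\]
This says that raising $x_i$ from $a$ to $b$ is worth no more than raising $x_j$ from $c$ to $d$. The relation persists if the left interval is shrunk or the right one is enlarged. Below, $i,j,k$ are distinct and the arguments of $t$ are listed in this order. We have
\begin{equation}\label{trans}
[a,b]_i\preceq[c,d]_j\preceq[p,q]_k\quad\Longrightarrow\quad[a,b]_i\preceq[p,q]_k,
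\end{equation}
because $t(b,c,p)\le t(a,d,p)\le t(a,c,q)$. Also, if $x<y$ and $c=M_{ij}(x,y)$, then $x<c<y$ and $M_{ij}(x,y)=M_{ij}(c,c)$. That is,
\begin{equation}\label{diag}
[x,c]_i\preceq[c,y]_j\qquad\text{and}\qquad[c,y]_j\preceq[x,c]_i .
\end{equation}

Fix $z\in\R$. Call $[a,b]_i$ \emph{negligible} if $[a,b]_i\preceq[z,z+\delta]_j$ for all $\delta>0$. The choice of $j\ne i$ is irrelevant. Indeed, for $c=M_{jk}(z,z+\delta)>z$, \eqref{diag} gives $[z,c]_j\preceq[z,z+\delta]_k$, and \eqref{trans} applies. Subintervals of negligible intervals are negligible. We need three more facts.
\begin{enumerate}[(N1)]
\item If $[a,b]_i\preceq[c,d]_j$ and $[c,d]_j$ is negligible, so is $[a,b]_i$. This follows from \eqref{trans}.
\item If $[a,b]_i$ and $[b,c]_i$ are negligible, so is $[a,c]_i$. Given $\delta>0$, let $w=M_{jk}(z+\delta,z)>z$. Then
\[
t(c,z,z)\le t(b,w,z)\le t(a,w,w)=t(a,z+\delta,z).
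\]
\item No interval $[z,z+\delta]_i$ with $\delta>0$ is negligible. Indeed $M_{ij}(z+\delta,z)>z+\eta>M_{ij}(z,z+\eta)$ for small $\eta>0$.
\end{enumerate}

\noindent
\emph{Step 2: no $[a,b]_i$ with $a<b$ is negligible.} Suppose that one is. For $j\ne i$, apply Lemma \ref{lem:cover} to $M_{ji}(\cdot,a)<M_{ji}(\cdot,b)$. It covers $\R$ by countably many intervals whose compact subintervals satisfy $[c,d]_j\preceq[a,b]_i$, and so are negligible for the index $j$ by (N1). One of the covering intervals is nondegenerate. We can therefore exchange roles and obtain such a covering for the index $i$ as well.

Call an interval \emph{good} if all its compact subintervals are negligible for all three indices. Intersecting the three coverings, we cover $\R$ by countably many good intervals. Let $Z$ be the set of points which lie in no good open interval. It is closed, and it contains $z$ by (N3). It is countable, since it consists of endpoints of the covering intervals. By Baire's theorem, $Z$ has an isolated point $x$.

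By compactness and (N2), the intervals $(x-\delta,x)$ and $(x,x+\delta)$ are good for some $\delta>0$. Fix any $i\neq j$, take $y\in(x,x+\delta)$, and let $c=M_{ij}(x,y)$. Then $[c,y]_j$ is negligible, hence so is $[x,c]_i$ by \eqref{diag} and (N1). Likewise, for $y'\in(x-\delta,x)$ and $c'=M_{ji}(y',x)$, we have $[c',x]_i\preceq[y',c']_j$, so $[c',x]_i$ is negligible. By (N2), $[c',c]_i$ is negligible, and $c'<x<c$. This holds for each index $i$, so $x\notin Z$, a contradiction.

\medskip\noindent
\emph{Step 3: each $M_{ij}$ is continuous.} Suppose that $M_{12}(\cdot,y)$ is not right continuous at $z$. Then there is $c'>c:=M_{12}(z,y)$ with $c'<M_{12}(z+\delta,y)$ for all $\delta>0$. Lemma \ref{lem:cover}, applied to $t(c,c,\cdot)<t(c',c',\cdot)$, gives $a<b$ with $t(c,c,b)<t(c',c',a)$. Hence
\[
t(z,y,b)=t(c,c,b)<t(c',c',a)<t(z+\delta,y,a)\qquad\forall\delta>0 .
\]
So $[a,b]_3$ is negligible, contrary to Step 2. The same argument applies to every pair of indices, and left continuity follows by symmetry. Now use Lemma \ref{lem:joint}.

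\medskip\noindent
\emph{Step 4: $t$ is continuous.} Let $p\in\R^3$ and $c>t(p)$. By monotonicity and symmetry, it is enough to find $\delta>0$ with $t(p_1+\delta,p_2+\delta,p_3+\delta)<c$. This is clear if $\max_ip_i<c$. Otherwise, after relabelling, $p_1<c\le p_2$, and so
\[
M_{12}(p_1,c)\le M_{12}(p_1,p_2)\le M_{12}(c,p_2).
\]
Follow the broken line from $(p_1,c)$ through $(c,c)$ to $(c,p_2)$. By Step 3 there is $r$ such that $M_{12}(p_1,p_2)$ equals $M_{12}(r,c)$ or $M_{12}(c,r)$. We treat the first case; in the second, exchange the indices $1$ and $2$.

We have $t(r,c,p_3)=t(p)<t(c,c,c)$, so $M_{13}(r,p_3)<c$. By Step 3, choose $\eta>0$ with $M_{13}(r+\eta,p_3+\eta)<c$. Then choose $\delta\in(0,\eta]$ with $M_{12}(p_1+\delta,p_2+\delta)\le M_{12}(r+\eta,c)$. It follows that
\[
t(p_1+\delta,p_2+\delta,p_3+\delta)\le t(r+\eta,c,p_3+\eta)<c .
\]

\noindent
\emph{Step 5: general $n$.} By Lemma \ref{lem:QL}, $t(x)=T(x_1\ind_{A_1}+w\ind_{A_1^c})$, where $w=m_{A_1^c}(\sum_{i\ge2}x_i\ind_{A_i})$ does not depend on $x_1$. This is continuous in $x_1$ by the case $n=3$, applied to $A_1$, $A_2$ and $(A_1\cup A_2)^c$. The same holds for each variable, and Lemma \ref{lem:joint} concludes the proof.
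\end{proof}

\begin{proof}[Proof of necessity in case (ii)]
Call a non-null event an atom if it does not split into two non-null events. A non-null event which is not a finite union of atoms splits into two non-null events, one of which is again of this kind. Iterating would give infinitely many disjoint non-null events. So $\Omega$ is partitioned into atoms $A_1,\dots,A_n$, and $n\ge3$.

Given $f,h\in\LF$ and $\varepsilon>0$, both functions oscillate by at most $\varepsilon$ on $A_i$ minus a null event. Hence $|m_{A_i}(f)-m_{A_i}(h)|\le\snorm{f-h}+2\varepsilon$, and $m_{A_i}$ is norm continuous. Since $T(f)=t(m_{A_1}(f),\dots,m_{A_n}(f))$, Lemma \ref{lem:finite} gives \pF{NC}.
\end{proof}

\subsubsection{A representation result}

On simple functions, the following construction is that of \cite{WZ} and \cite[Section 5.1]{DM}. To extend it we use the means $m_A$, since no approximation argument is available yet.

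\begin{lemma}\label{lem:V}
There are real numbers $V_A(f)$, for $A\in\Fcal$ and $f\in\LF$, such that:
\begin{enumerate}[(i)]
\item $V_A(f)$ depends only on $f\ind_A$, is nondecreasing in $f$ and is finitely additive in $A$; it vanishes if $A$ is null or $f=0$, and $V_\Omega(1)=1$;
\item $T(f\ind_A)\le T(h\ind_A)$ if and only if $V_A(f)\le V_A(h)$;
\item for non-null $A$, the map $x\mapsto V_A(x)$ is continuous and strictly increasing on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of finite partitions of $\Omega$ into events, with at least three non-null members. It is nonempty and closed under refinement. Let $\pi\in\Pi$. By Lemmas \ref{lem:QL} and \ref{lem:finite}, Theorem \ref{Debreu} applies to the coordinates given by the non-null members of $\pi$. It yields continuous functions $v^\pi_B$, $B\in\pi$, with $v^\pi_B=0$ for null $B$, such that $\sum_Bv^\pi_B(x_B)$ orders the functions $\sum_Bx_B\ind_B$ as $T$ does. They are unique under the normalization $v^\pi_B(0)=0$, $\sum_Bv^\pi_B(1)=1$.

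By uniqueness, if $\pi'$ refines $\pi$, then $v^\pi_B=\sum_{B'\in\pi',\,B'\subseteq B}v^{\pi'}_{B'}$. Hence
\[
V_A(x)=\sum_{B\in\pi,\ B\subseteq A}v^\pi_B(x)
\]
does not depend on the choice of $\pi\in\Pi$ with $A\in\sigma(\pi)$. It is finitely additive in $A$, and it satisfies (iii) by \pF{Mo}.

Put $V_A(f)=V_A(m_A(f))$ for non-null $A$, and $V_A(f)=0$ for null $A$. Only additivity remains to be checked. Let $A,B$ be disjoint. If $B$ is null and $A$ is not, then $m_{A\cup B}=m_A$ and there is nothing to prove. If both are non-null, Lemma \ref{lem:QL} gives
\[
T\big(m_{A\cup B}(f)\ind_{A\cup B}\big)=T(f\ind_{A\cup B})=T\big(m_A(f)\ind_A+m_B(f)\ind_B\big).
\]
The two outer arguments are simple functions, so $V_{A\cup B}(f)=V_A(f)+V_B(f)$.
\end{proof}

By (ii), every $g\in\cm f\Gcal$ satisfies $V_A(g)=V_A(f)$ for all $A\in\Gcal$.

\subsubsection{Pointwise continuity}

We now assume that $\Fcal$ contains infinitely many disjoint non-null events.

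\begin{lemma}\label{lem:sigma}
For every $f\in\LF$, the set function $A\mapsto V_A(f)$ is countably additive.
\end{lemma}

\begin{proof}
We have $V_A(-\snorm f)\le V_A(f)\le V_A(\snorm f)$. So it suffices to show that $V_{R_n}(x)\to0$ when $R_n\downarrow\emptyset$ and $x\in\R$. By symmetry let $x>0$. Put $\mu(A)=V_A(x)\ge0$, and suppose that $\lambda=\lim_n\mu(R_n)>0$.

Let $D_1,D_2,\dots$ be disjoint non-null events, and let $D=\bigcup_kD_{2k}$. One of $\lim_n\mu(R_n\cap D)$ and $\lim_n\mu(R_n\setminus D)$ is positive. Replace $R_n$ by the corresponding set, and keep only the odd or only the even $D_k$, respectively. In this way we may assume that $R_1$ is disjoint from all the $D_k$.

Choose $\eta>0$ with $V_\Omega(\eta)<\lambda$. Then choose $n_1<n_2<\cdots$ with $\mu(R_{n_k})-\lambda\le V_{D_k}(\eta)$. The events
\[
C_k=D_k\cup(R_{n_k}\setminus R_{n_{k+1}})
\]
are disjoint and non-null, and their union $C$ contains $R_{n_1}$. Let $h=x\ind_{R_{n_1}}$ and $g\in\cm h{\sigma(C_1,C_2,\dots)}$. The function $g$ is constant on each $C_k$, and
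\[
V_{C_k}(g)=V_{C_k}(h)=\mu(R_{n_k})-\mu(R_{n_{k+1}})\le V_{D_k}(\eta)\le V_{C_k}(\eta).
\]
So $g\le\eta$ on $C$. This gives the contradiction
\[
\lambda\le\mu(R_{n_1})=V_C(h)=V_C(g)\le V_\Omega(\eta)<\lambda .\qedhere
\]
\end{proof}

Thus $\PW(A)=V_A(1)$ is a probability whose null sets are exactly $\Ncal_\Fcal$, and each $A\mapsto V_A(f)$ is a finite signed measure, absolutely continuous with respect to $\PW$. Moreover,
\begin{equation}\label{strict}
h_1<h_2\ \text{ a.s. on }E,\quad\PW(E)>0\quad\Longrightarrow\quad V_E(h_1)<V_E(h_2).
\end{equation}
Indeed, $E$ contains a non-null event on which $h_1\le x<y\le h_2$ for some rationals $x,y$, and we apply Lemma \ref{lem:V}.

\begin{lemma}\label{lem:jump}
For every $f\in\LF$, we have $V_\Omega(f+\varepsilon)\to V_\Omega(f)$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
By symmetry we consider $\varepsilon\downarrow0$. Put
\[
J(A)=\lim_{\varepsilon\downarrow0}\big(V_A(f+\varepsilon)-V_A(f)\big).
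\]
This is finitely additive, and $0\le J(A)\le V_A(f+1)-V_A(f)$. So $J$ is a finite measure with $J\ll\PW$. By Lemma \ref{lem:V}(iii), $J(f=c)=0$ for every $c\in\R$.

Suppose that $J(\Omega)>0$. Let $S=\{dJ/d\PW>0\}$; inside $S$, the measures $J$ and $\PW$ have the same null sets. The law of $f$ under $J$ has no atoms, so for some $a\in\R$ both
\[
A=S\cap\{f\le a\}\qquad\text{and}\qquad B=S\cap\{f>a\}
\]
have positive $J$-measure. We build a $\sigma$-algebra which couples $A$ with $B$. Let $F_A$ and $F_B$ be the continuous distribution functions of $f$ under $J(\cdot|A)$ and $J(\cdot|B)$. Set
\[
U=A\cup B,\qquad\xi=F_A(f)\ind_A+F_B(f)\ind_B+2\ind_{U^c},\qquad\Gcal=\sigma(\xi).
\]
Then $U\in\Gcal$, and $\xi$ is uniform on $[0,1]$ under both $J(\cdot|A)$ and $J(\cdot|B)$. Hence $J(E|A)=J(E|B)$ for $E\in\Gcal$, and in particular
\begin{equation}\label{couple}
E\in\Gcal,\quad\PW(E\cap B)=0\quad\Longrightarrow\quad\PW(E\cap A)=0 .
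\end{equation}
Composing $\xi$ on $U$ with the quantile function of $F_A$, we also obtain $g_0\in\LG$ with $g_0=f$ a.s.\ on $A$.

Put $k_0=g_0+1$, and choose recursively
\[
k_{n+1}\in\cm{g_0\ind_A+k_n\ind_B}{\Gcal}.
\]
We claim that $k_n>g_0$ a.s.\ on $U$ for every $n$. Assume this for $n$, and let $E=U\cap\{k_{n+1}\le g_0\}\in\Gcal$. Then
\[
V_{E\cap A}(g_0)+V_{E\cap B}(k_n)=V_E(k_{n+1})\le V_E(g_0),
\]
so $V_{E\cap B}(k_n)\le V_{E\cap B}(g_0)$. By \eqref{strict}, $E\cap B$ is null. By \eqref{couple}, $E$ is null, which proves the claim.

Let $A_\varepsilon=A\cap\{k_{n+1}>f+\varepsilon\}$. By the claim, $J(A_\varepsilon)\to J(A)$ as $\varepsilon\downarrow0$, and
\[
V_A(k_{n+1})-V_A(f)\ge V_{A_\varepsilon}(f+\varepsilon)-V_{A_\varepsilon}(f)\ge J(A_\varepsilon).
\]
The defining equation of $k_{n+1}$ on the event $U$ now yields
\[
V_B(k_n)-V_B(k_{n+1})=V_A(k_{n+1})-V_A(f)\ge J(A)>0\qquad\forall n .
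\]
So $V_B(k_n)\to-\infty$. This is impossible, because $V_B(k_n)\ge V_B(g_0)$.
\end{proof}

\begin{proof}[Proof of necessity in case (i)]
Let $|f_n|\le K$ and $f_n\to f$ pointwise. For $\varepsilon>0$, the events $E_n=\{f_n>f+\varepsilon\}$ satisfy $\PW(E_n)\to0$, and
\[
V_\Omega(f_n)\le V_\Omega(f+\varepsilon)+V_{E_n}(K)-V_{E_n}(-K).
\]
The last two terms tend to $0$ by absolute continuity. By Lemma \ref{lem:jump}, $\limsup_nV_\Omega(f_n)\le V_\Omega(f)$. By symmetry, $V_\Omega(f_n)\to V_\Omega(f)$. Finally $V_\Omega(h)=V_\Omega(T(h))$ for all $h$, and $x\mapsto V_\Omega(x)$ is strictly increasing. Hence $T(f_n)\to T(f)$. Together with Lemma \ref{lem:QL}, this completes the proof of Theorem \ref{thm:all}.
\end{proof}

\appendix
\section{Appendix}

\subsection{On Debreu's representation}

We use the main theorem of \cite{De60} in the following form.

\begin{theorem}[Debreu]\label{Debreu}
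Let $n\ge3$, and let $t:\R^n\to\R$ be continuous and strictly increasing in each variable. Suppose that, for each set of coordinates, the order induced by $t$ on them does not depend on the fixed values of the remaining coordinates. Then there are continuous $v_1,\dots,v_n:\R\to\R$ such that
\[
t(x)\le t(y)\iff\sum_iv_i(x_i)\le\sum_iv_i(y_i).
\]
Any other such family has the form $(\alpha v_i+\beta_i)_i$, with $\alpha>0$ and $\beta_i\in\R$.
\end{theorem}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:mono}
Assume \pG{Mo}.
\begin{enumerate}[(i)]
\item \pG{PC} implies \pG{NC}, and implies that $\Ncal_\Gcal$ is closed under countable unions.
\item \pG{NC} implies \pG{EM}.
\item If $g_2\lesssim g_1$ fails, there are a non-null event $B$ and numbers $x<y$ with $g_1\le x<y\le g_2$ on $B$.
\item Under \pG{EM}, if $g_1\lesssim g_2$ and $T(g_1)\ge T(g_2)$, then $g_1\approx g_2$.
\end{enumerate}
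\end{lemma}

\begin{proof}
(i) Uniformly convergent sequences are bounded and converge pointwise. For null $N_k$, let $n\to\infty$ in $T(g_1+g_2\ind_{N_1\cup\dots\cup N_n})=T(g_1)$.

(ii) If $g_1\le g_2$ are simple, pass from $g_1$ to $g_2$ one cell at a time. Each step increases $T$ or leaves it unchanged. Uniform approximation extends this to all $g_1\le g_2$. If $g_1\lesssim g_2$, then $T(g_1)=T(g_1\wedge(g_2+\varepsilon))\le T(g_2+\varepsilon)$, and we let $\varepsilon\downarrow0$.

(iii) Some $\{g_2>g_1+\varepsilon\}$ is non-null. Split it into finitely many events on which $g_1$ oscillates by at most $\varepsilon/2$. One of them, $B$, is non-null. Take $x=\sup_Bg_1$ and $y=x+\varepsilon/2$.

(iv) Otherwise (iii) gives
\[
T(g_1)\le T(x\ind_B+g_1\ind_{B^c})<T(y\ind_B+g_1\ind_{B^c})\le T(g_2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\varphi,\psi:\R\to\R$ be nondecreasing, with $\varphi<\psi$. Then $\R$ is a countable union of intervals $I$ such that $\varphi(b)<\psi(a)$ for all $a,b\in I$. In particular, $\varphi(b)<\psi(a)$ for some $a<b$.
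\end{lemma}

\begin{proof}
Take the intervals $\{x\mid\varphi(x)<q<\psi(x)\}$ with $q$ rational. At least one of them is nondegenerate.
\end{proof}

\begin{lemma}\label{lem:joint}
A function on $\R^n$ which is nondecreasing and continuous in each variable is continuous.
\end{lemma}

\begin{proof}
Starting from a given point, increase the coordinates one after the other, each time changing the value by less than $\varepsilon/n$. Do the same downwards. The two points obtained are opposite corners of a neighbourhood on which the function stays within $\varepsilon$ of its initial value.
\end{proof}

\subsection{Proofs of Section \ref{RM}}

\begin{proof}[Proof of Theorem \ref{thm:RM}]
We identify functions which agree a.s. The functional $T$ is nondecreasing and satisfies $T(f+c)=T(f)+c$, so it is $1$-Lipschitz. If $\rho_0$ is strictly monotone on $\Gcal$, then $\Ncal_\Gcal$ consists of the $\PW$-null events of $\Gcal$, and \pG{Mo}, \pG{NC}, \pG{B} hold.

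(i) Let $\rho_\Gcal$ be an update and put $\Ecal(f)=\rho_\Gcal(-f)$, so that $T(f)=T(\Ecal(f))$. For $A\in\Gcal$, the inequalities
\[
|f-f\ind_A|\le\snorm f\ind_{A^c},\qquad|f\ind_A|\le\snorm f\ind_A,
\]
together with monotonicity and conditional cash additivity, give $\Ecal(f\ind_A)=\Ecal(f)\ind_A$. Hence $\Ecal(f)\in\cm f\Gcal$. Uniqueness and \pG{AP} follow from Theorems \ref{thm:hahn} and \ref{thm:pasting}.

Conversely, assume \pG{AP} at every $f$, and let $\Ecal(f)$ be the a.s.\ unique element of $\cm f\Gcal$. The argument for uniqueness in Theorem \ref{thm:hahn} shows that, for $A\in\Gcal$,
\begin{equation}\label{compare}
T(f\ind_C)\le T(h\ind_C)\ \ \forall C\in\Gcal,\ C\subseteq A\quad\Longrightarrow\quad\Ecal(f)\le\Ecal(h)\ \text{ on }A.
\end{equation}
So $\Ecal$ is nondecreasing and local: $\Ecal(f)=\Ecal(h)$ on $A\in\Gcal$ if $f=h$ on $A$. It also fixes $\Gcal$-measurable functions. For $c\in\R$ and $A\in\Gcal$ we obtain
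\begin{align*}
T((f+c)\ind_A)&=T(f\ind_A-c\ind_{A^c})+c\\
&=T(\Ecal(f)\ind_A-c\ind_{A^c})+c=T((\Ecal(f)+c)\ind_A).
\end{align*}
Thus $\Ecal(f+c)=\Ecal(f)+c$, and $\Ecal$ is $1$-Lipschitz. Locality extends this identity to simple $\Gcal$-measurable $c$, and uniform approximation extends it to all $c\in\LG$. So $\rho_\Gcal(X)=\Ecal(-X)$ is an update.

Let $\rho_0$ be convex and $\lambda\in[0,1]$. Put $w=\lambda(f-\Ecal(f))+(1-\lambda)(h-\Ecal(h))$. Since $\Ecal(f-\Ecal(f))=\Ecal(h-\Ecal(h))=0$, convexity gives $T(w\ind_A)\le0$ for all $A\in\Gcal$. By \eqref{compare} we have $\Ecal(w)\le0$, which means
\[
\Ecal(\lambda f+(1-\lambda)h)\le\lambda\Ecal(f)+(1-\lambda)\Ecal(h).
\]
Locality and approximation extend this to $\Gcal$-measurable $\lambda$ with values in $[0,1]$.

(ii) The displayed Risk Measure has the update $\frac1\gamma\log\E_\QW[e^{-\gamma X}|\Gcal]$. Conversely, if all updates exist, then $T$ is conditionable by the proof of (i). Let $V$ be given by Lemma \ref{lem:V}.

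Adding a constant $c$ preserves the order induced by $T$. So, on each $\pi\in\Pi$, the functions $x\mapsto V_A(x+c)-V_A(c)$, $A\in\pi$, form another additive representation. Uniqueness in Theorem \ref{Debreu} gives
\begin{equation}\label{pexider}
V_A(x+c)=V_A(c)+\alpha(c)V_A(x)\qquad\forall A\in\Fcal,\ x,c\in\R,
\end{equation}
where $\alpha(c)=V_\Omega(1+c)-V_\Omega(c)>0$ is continuous. Applying \eqref{pexider} twice shows that $\alpha(c+c')=\alpha(c)\alpha(c')$. Hence $\alpha(c)=e^{\gamma c}$ for some $\gamma\in\R$.

Put $\QW(A)=V_A(1)$. If $\gamma=0$, then $x\mapsto V_A(x)$ is additive and continuous, so $V_A(x)=\QW(A)\,x$. If $\gamma\ne0$, compare \eqref{pexider} at $(x,1)$ and at $(1,x)$ to get
\[
V_A(x)=\QW(A)\,\frac{e^{\gamma x}-1}{e^\gamma-1}.
\]
The finitely additive probability $\QW$ has the same null sets as $\PW$. If there are infinitely many disjoint non-null events, it is countably additive by Lemma \ref{lem:sigma}. Otherwise it is countably additive because the tail of every disjoint sequence of events has a null union. Now $V_\Omega(f)=V_\Omega(T(f))$ gives the stated formula for simple random variables, and norm continuity extends it to all bounded ones.
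\end{proof}

\end{document}
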